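\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Lop}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Dcone}{\mathcal D}
\newcommand{\Ccone}{\mathcal C}
\newcommand{\Tcl}{\mathcal T}

\begin{document}

\title{Sharp conditions for loss of memory for random Lasota--Yorke convex maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, under moment assumptions, when random compositions of piecewise convex interval maps lose memory exponentially fast. No branch has to be full or expanding. Let $\lambda$ be the derivative at the origin. In an ergodic environment, quenched memory loss is exponential if and only if $\E\log\lambda>0$, and it then has the same exponent in bounded variation as in $L^1$. In an i.i.d.\ environment, annealed memory loss is exponential if and only if $\E\lambda^{-s}<1$ for some $s>0$. Cui and Lepp\"anen proved that the case $s=1$ is sufficient for maps with a full first branch and uniform bounds. For i.i.d.\ maps at the threshold $\E\log\lambda=0$ we obtain the sharp annealed rate $n^{-1/2}$ and the sharp quenched rate, which is stretched exponential. All the upper bounds come from one deterministic coupling estimate.
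\end{abstract}

\section{Introduction}

A sequence of maps with transfer operators $L_1,L_2,\ldots$ is said to lose memory if
\[
\norm{L_n\cdots L_1(f-g)}_{L^1}\longrightarrow0
\]
whenever $f$ and $g$ are sufficiently regular probability densities. When the maps are random, one can ask for the speed of this convergence along a typical realization (the quenched rate) or after averaging the norm over the realizations (the annealed rate).

Exponential rates are known for several classes of random maps that expand on average at every point. Buzzi \cite{B99} treated ergodic compositions of piecewise monotone maps under a covering condition and the assumption $\E\log\inf|T'|>0$. Stenlund and Sulku \cite{SS14} used coupling for i.i.d.\ smooth circle maps, again with a hypothesis on $\inf|T'|$.

For the piecewise convex maps of Lasota and Yorke \cite{LY82}, expansion is needed only at the origin, because their transfer operators preserve non-increasing densities. Spectral results for a single such map can be found in \cite{BMSS02,Lu25} and the references there, and $\sigma$-finite invariant measures for a related random family are constructed in \cite{IT23}. Write $\lambda=T'(0+)$. Cui \cite{Cui21} proved exponential memory loss in $L^1$ for sequences of convex maps with a full first branch and $\inf\lambda>1$. The work closest to ours is that of Cui and Lepp\"anen \cite{CL26}. They take i.i.d.\ maps with finitely many branches, a full first branch, and uniform bounds on the geometry of the branches. Assuming
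\begin{equation}\label{eq:CL}
\E\lambda^{-1}<1,
\end{equation}
they show that memory is lost exponentially fast in $L^1$, in both the annealed and the quenched sense.

In this paper we replace \eqref{eq:CL} by conditions that are necessary and sufficient. We also remove the full branch, allow countably many branches, and relax the uniform bounds to moment bounds. The results are as follows.
\begin{itemize}
\item In an arbitrary ergodic environment, quenched memory loss is exponential exactly when $\chi=\E\log\lambda>0$. It then holds in the bounded variation norm, with the same exponent as in $L^1$. If $\chi<0$, memory is not lost (Theorem~\ref{thm:quenched}).
\item In an i.i.d.\ environment, the annealed estimate of \cite[Theorem~2.1]{CL26} holds exactly when $\E\lambda^{-s}<1$ for some $s>0$. When the re-injection constant $M$ of Section~\ref{sec:setting} is integrable, \eqref{eq:CL} is equivalent to a stronger property, namely annealed exponential decay in bounded variation (Theorem~\ref{thm:annealed}).
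\item In an i.i.d.\ environment with $\chi=0$ and $0<\E(\log\lambda)^2<\infty$, memory is still lost. The annealed rate is $n^{-1/2}$. The logarithm of the quenched rate is asymptotically proportional to the running maximum of the random walk $\sum_j\log\lambda_j$. The lower bounds here use a H\"older condition at the origin (Theorem~\ref{thm:critical}).
\end{itemize}
To our knowledge each of these statements is new already for the maps of \cite{CL26}. Polynomial mixing caused by a vanishing fibre exponent was found by Takahasi and Tsujii \cite{TT24} for heterochaos baker maps. The degenerate case $\lambda\equiv1$ contains the usual intermittent maps, whose rates depend on higher order terms \cite{KL21,KW26}. There we show only that the rate is not exponential.

From \cite{CL26} we take the idea of following the mass and the height of the uncoupled densities together. We encode them as two norms, using Khinchin's representation of a non-increasing density as a mixture of uniform ones \cite[Section~V.9]{F71}. In these terms the argument resembles the proof of Harris' theorem by Hairer and Mattingly \cite{HM11}; see \cite{LR19,Tr21} for drift and minorization conditions in random environments. At the threshold we induce on ladder times, a device familiar from critical affine recursions \cite{BBE97}. The exponent $1/2$ has the same origin as in Kozlov's theorem on critical branching processes in a random environment \cite{K76}.

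Two obstacles have to be overcome. Without a full branch, the evolved densities need not be bounded below, so no constant can be subtracted from them. Without \eqref{eq:CL}, the expected height may grow exponentially or be infinite, so the weighted sum of mass and height used in \cite{CL26} does not contract in mean.

For the first, we couple before applying a block of maps. We subtract a multiple of $\one_{(0,r)}$, where $r$ separates two branches of the block. This destroys monotonicity, but the block restores it. For the second, we let the norm depend on time through a scalar recursion $H_n$, in such a way that no map can increase it. The norm contracts whenever $H_n$ has returned often enough to a bounded set. The outcome is an estimate valid for every sequence of maps (Theorem~\ref{thm:path}), which reduces the upper bounds to the study of $H_n$.

Section~\ref{sec:setting} contains the definitions and the statements. The deterministic estimate is proved in Section~\ref{sec:coupling}, the two criteria for exponential decay in Section~\ref{sec:exp}, and the rates at the threshold in Section~\ref{sec:critical}. In Section~\ref{sec:limit} we construct sample measures and extend the almost sure invariance principle of \cite{CL26}.

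\section{Setting and main results}\label{sec:setting}

Let $m$ be Lebesgue measure on $[0,1]$ and write $\norm{\cdot}_1$ for the norm of $L^1(m)$. A Borel map $T:[0,1]\to[0,1]$ belongs to the class $\Tcl$ if there are finitely or countably many disjoint intervals $I_i=(l_i,r_i)\subset[0,1]$, $i\ge1$, of total length one and with $l_1=0$, such that $T$ is convex on each $I_i$ and
\[
T(l_i+)=0,\qquad T'(l_i+)>0,\qquad \sum_i\frac1{T'(l_i+)}<\infty .
\]
Here $T'$ is the right derivative. We call the $I_i$ \emph{branch domains} and put
\[
a(T)=r_1,\qquad \lambda(T)=T'(0+),\qquad
M(T)=\sup_{0<t\le1}\ \frac1t\sum_{i\ge2:\ l_i<t}\frac1{T'(l_i+)} .
\]
The re-injection constant $M(T)$ is finite, since it is at most $\sum_{i\ge2}(l_iT'(l_i+))^{-1}$. By convexity,
\begin{equation}\label{eq:convex}
r_i-l_i\le\frac1{T'(l_i+)},\qquad\qquad
\lambda(T)\le\frac{T(x)}x\le\frac1{a(T)}\quad(0<x<a(T)).
\end{equation}
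The maps of \cite{CL26} belong to $\Tcl$, and for them $1/a$, $\lambda$ and $M$ are uniformly bounded.

We equip the space $BV$ of real functions of bounded variation, taken modulo null sets, with
\[
\norm\psi_v=\operatorname{Var}(\psi)+|\psi(1-)| .
\]
The usual norm $\norm\psi_\infty+\operatorname{Var}(\psi)$ lies between $\norm\psi_v$ and $2\norm\psi_v$. Let $BV_0$ be the subspace of functions of integral zero. As in \cite{CL26}, $\Dcone_B$ denotes the set of non-increasing probability densities bounded by $B$.

Given $T_1,T_2,\ldots\in\Tcl$, let $a_j,\lambda_j,M_j$ be the constants of $T_j$, and let $L_j$ be its transfer operator with respect to $m$. Set
\[
T_{k,n}=T_n\circ\cdots\circ T_{k+1},\qquad
\Lop_{k,n}=L_n\cdots L_{k+1},\qquad T^n=T_{0,n},\qquad \Lop^n=\Lop_{0,n}.
\]
We measure memory in $L^1$ and in $BV$ by
\[
\delta_n=\sup_{\psi\in BV_0,\ \norm\psi_v\le1}\norm{\Lop^n\psi}_1,
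\qquad
\Delta_n=\sup_{\psi\in BV_0,\ \norm\psi_v\le1}\norm{\Lop^n\psi}_v .
\]
The sequence $\delta_n$ is non-increasing, $\delta_n\le\min\{1,\Delta_n\}$, and $\norm{\Lop^n(f-g)}_1\le2B\delta_n$ for $f,g\in\Dcone_B$. Finally, put
\[
W_n=\sum_{j=1}^n\log\lambda_j,\qquad W_n^*=\max_{0\le k\le n}W_k,
\]
\begin{equation}\label{eq:H}
H_0=1,\qquad H_n=\lambda_n^{-1}H_{n-1}+2M_n+1,\qquad
\Gamma_n=\sum_{k=0}^{n-1}H_k^{-4}.
\end{equation}

\begin{theorem}\label{thm:path}
There is an absolute constant $c_0>0$ such that, for every sequence in $\Tcl$ and every $n\ge1$,
\[
\delta_n\le2e^{-c_0\Gamma_n},\qquad \Delta_n\le2H_ne^{-c_0\Gamma_n}.
\]
If $\lambda_j(2M_j+1)\le K$ for $1\le j\le n$, then $\Gamma_n\ge(W_n^*/K)^4n^{-3}$.
\end{theorem}

We do not claim that the power $4$ is optimal. The last assertion shows that any random sequence with $\lambda_j(2M_j+1)\le K$, however dependent, satisfies
$\E\delta_n\le\Pp(W_n^*<\varepsilon n)+2e^{-c_0(\varepsilon/K)^4n}$ for all $\varepsilon>0$.

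Now let $\sigma$ be an invertible ergodic measure preserving transformation of a probability space $(\Omega,\mathcal F,\Pp)$. Let $T_\omega\in\Tcl$ be such that $(\omega,x)\mapsto T_\omega(x)$ is measurable, and take $T_j=T_{\sigma^{j-1}\omega}$ for $j\in\mathbb Z$. The quantities above become random variables (Remark~\ref{rem:meas}), and we write $a,\lambda,M$ for $a_1,\lambda_1,M_1$. The environment is \emph{i.i.d.} if $\sigma$ is the shift on a product space $(\Xi^{\mathbb Z},\eta^{\otimes\mathbb Z})$ and $T_\omega$ depends only on $\omega_0$. Each theorem specifies which of the following hypotheses it uses.

\medskip
\noindent\emph{(H1) Logarithmic moments.} $\E\log(1/a)<\infty$ and $\E\log^+M<\infty$.

\medskip
\noindent\emph{(H2) Independence and a small moment.} The environment is i.i.d., and $\E M^{s_0}<\infty$ for some $s_0>0$.

\medskip
\noindent\emph{(H3) Regularity at the origin.} There are constants $a_*,\alpha,K_*>0$ such that, almost surely, $a\ge a_*$ and $T_\omega(x)\le\lambda x(1+K_*x^\alpha)$ for $0<x<a_*$.

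\medskip
Hypotheses (H1) and (H2) are automatic in the setting of \cite{CL26}. Under (H1), the exponent $\chi=\E\log\lambda$ is well defined in $[-\infty,\infty)$ by \eqref{eq:convex}.

\begin{theorem}\label{thm:quenched}
Assume \emph{(H1)}.
\begin{enumerate}
\item[(i)] If $\chi>0$, there is a constant $\gamma\in(0,\chi]$ such that almost surely
\[
\lim_{n\to\infty}\frac1n\log\delta_n=\lim_{n\to\infty}\frac1n\log\Delta_n=-\gamma .
\]
\item[(ii)] If $\chi=0$, then $n^{-1}\log\delta_n\to0$ almost surely.
\item[(iii)] If $\chi<0$, then $\inf_n\delta_n>0$ almost surely.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:annealed}
Assume \emph{(H2)}. The following are equivalent.
\begin{enumerate}
\item[(a)] $\E\lambda^{-s}<1$ for some $s>0$.
\item[(b)] There are $C<\infty$ and $\rho\in(0,1)$ such that $\E\delta_n\le C\rho^n$ for all $n$.
\item[(c)] For every $p\in[1,\infty)$ there are $c>0$ and $Z\in L^p(\Pp)$ such that almost surely $\delta_n\le Ze^{-cn}$ for all $n$.
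\item[(d)] There are $B>1$, $C<\infty$ and $\rho\in(0,1)$ such that $\E\norm{\Lop^n(f-g)}_1\le C\rho^n$ for all $n$ and all $f,g\in\Dcone_B$.
\end{enumerate}
Moreover, for each $s>0$ with $\E M^s<\infty$, the sequence $\E\Delta_n^s$ decays exponentially if and only if $\E\lambda^{-s}<1$. In that case the constants in this decay and in \emph{(b)} depend only on $s$ and on upper bounds for $\E\lambda^{-s}$ and $\E M^s$.
\end{theorem}

\begin{theorem}\label{thm:critical}
Assume \emph{(H2)}, $\E\lambda^{s_0}<\infty$, $\E\log\lambda=0$ and $\varsigma^2=\E(\log\lambda)^2\in(0,\infty)$.
\begin{enumerate}
\item[(i)] There are constants $C,c>0$ and an almost surely finite random variable $Z$ such that
\[
\E\delta_n\le Cn^{-1/2},\qquad \delta_n\le Ze^{-cW_n^*},\qquad n\ge1 .
\]
\item[(ii)] Assume also \emph{(H3)}. For every $B>1$ there are $f,g\in\Dcone_B$ and $c'>0$ such that
\[
\E\norm{\Lop^n(f-g)}_1\ge c'n^{-1/2},\qquad n\ge1 .
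\]
There is a constant $\gamma_*\in(0,1]$ such that $-\log\delta_n/W_n^*\to\gamma_*$ almost surely. In particular, $-n^{-1/2}\log\delta_n$ converges in law to $\gamma_*\varsigma|\mathcal N|$, where $\mathcal N$ is standard normal.
\end{enumerate}
\end{theorem}

\begin{remark}
All the regimes occur for one pair of maps from the class of \cite{CL26}. Let
\[
T_\xi(x)=\xi x+(4-2\xi)x^2\quad(x\le\tfrac12),\qquad
T_\xi(x)=\tfrac12(x-\tfrac12)\quad(x>\tfrac12),
\]
and choose $\xi=2$ or $\xi=\frac12$ independently, with probabilities $p$ and $1-p$. Both maps have $\inf T_\xi'=\frac12$, and (H1)--(H3) hold. Condition \eqref{eq:CL} reads $p>\frac23$. By the theorems above, annealed memory loss in $L^1$ is exponential for $p>\frac12$, has order exactly $n^{-1/2}$ for $p=\frac12$, and fails for $p<\frac12$.
\end{remark}

\section{Coupling along an arbitrary sequence}\label{sec:coupling}

This section proves Theorem~\ref{thm:path}. We introduce the two norms, show how a single map contracts the weaker one, and then apply this to blocks selected by the recursion \eqref{eq:H}.

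\subsection{Mass and height as norms}

Let $\Ccone$ be the cone of bounded, non-negative, non-increasing functions on $(0,1)$. For $\psi\in BV$ there is a unique finite signed measure $\nu_\psi$ on $(0,1]$ with $\psi(x)=\nu_\psi((x,1])$ almost everywhere, and $\norm\psi_v=|\nu_\psi|((0,1])$. Define a second norm by
\[
\norm\psi_w=\int t\,d|\nu_\psi|(t).
\]
For $f\in\Ccone$ the measure $\nu_f$ is positive, so $\norm f_v=f(0+)$ and $\norm f_w=\int f\,dm$. The Jordan decomposition of $\nu_\psi$ gives a \emph{canonical decomposition} $\psi=f-g$ with $f,g\in\Ccone$ and
\begin{equation}\label{eq:canonical}
\norm\psi_v=f(0+)+g(0+),\qquad \norm\psi_w=\int(f+g)\,dm .
\end{equation}
In particular $\norm\psi_1\le\norm\psi_w\le\norm\psi_v$. For functions in $\Ccone$, the inequalities in the next lemma go back to \cite{LY82}; compare \cite[Lemma~3.1]{CL26}.

\begin{lemma}\label{lem:height}
Let $T\in\Tcl$ have transfer operator $L$. If $f\ge0$ is bounded and is non-increasing on each branch domain separately, then $Lf\in\Ccone$ and
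\begin{equation}\label{eq:atzero}
(Lf)(0+)=\sum_i\frac{f(l_i+)}{T'(l_i+)} .
\end{equation}
For every $\psi\in BV$,
\begin{equation}\label{eq:LY}
\norm{L\psi}_w\le\norm\psi_w,\qquad
\norm{L\psi}_v\le\lambda(T)^{-1}\norm\psi_v+M(T)\norm\psi_w .
\end{equation}
\end{lemma}

\begin{proof}
The inverse $\phi_i$ of $T|_{I_i}$ is increasing, concave and Lipschitz on the interval $T(I_i)$, whose left endpoint is $0$. Hence every term of
$Lf=\sum_i(f\circ\phi_i)\,\phi_i'\,\one_{T(I_i)}$
lies in $\Ccone$. Monotone convergence gives \eqref{eq:atzero}, and that sum is finite.

For $f\in\Ccone$ we have $f(l_i+)=\nu_f((l_i,1])$, and so
\[
\sum_{i\ge2}\frac{f(l_i+)}{T'(l_i+)}
=\int\sum_{i\ge2:\ l_i<t}\frac1{T'(l_i+)}\,d\nu_f(t)\le M(T)\norm f_w .
\]
Since $L$ preserves integrals, \eqref{eq:LY} holds on $\Ccone$. The general case follows from \eqref{eq:canonical} and the triangle inequality.
\end{proof}

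For $k\le n$ put
\[
S_{k,n}=\prod_{j=k+1}^n\lambda_j^{-1},\qquad R_{k,n}=\sum_{j=k+1}^nS_{j,n}M_j .
\]

\begin{lemma}\label{lem:comp}
For $k<n$ we have $T_{k,n}\in\Tcl$, with $\lambda(T_{k,n})^{-1}=S_{k,n}$ and $M(T_{k,n})\le R_{k,n}$. The first branch domain of $T_{k,n}$ is the set of $x$ such that $T_{k,j-1}(x)\in(0,a_j)$ for all $k<j\le n$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be branch domains of $T,\widetilde T\in\Tcl$ respectively. Since $T(I)$ starts at $0$, the set $T(I)\cap J$ is empty or is an interval with the same left endpoint as $J$. Thus, on each non-empty interval $I\cap T^{-1}J$, the map $\widetilde T\circ T$ is convex and starts from $0$. Its initial slope is at least the product of the initial slopes on $I$ and $J$, which gives the summability condition. These intervals have total length one, because inverse branches are Lipschitz. So $\Tcl$ is closed under composition, and the statements about $\lambda$ and the first branch domain follow.

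Iterating \eqref{eq:LY} gives $(\Lop_{k,n}\one_{(0,t)})(0+)\le S_{k,n}+R_{k,n}t$. By \eqref{eq:atzero} for the map $T_{k,n}$, this says that $M(T_{k,n})\le R_{k,n}$.
\end{proof}

\begin{remark}\label{rem:meas}
In the random setting, $\omega\mapsto\Lop^n\psi\in L^1(m)$ is weakly measurable by duality, hence measurable by separability. As $\norm\cdot_v$ is lower semicontinuous on $L^1(m)$, the suprema defining $\delta_n$ and $\Delta_n$ can be restricted to a countable $L^1$-dense set of functions $\psi$. They are therefore measurable. Next, $a(T^n)\ge t$ if and only if the set of pairs $0<x<y<t$ with $T^n(x)>T^n(y)$ is null, which is a measurable condition by Fubini's theorem. Both $\lambda(T^n)$ and $\operatorname{ess\,inf}(T^n)'$ are obtained from difference quotients. Finally, by \eqref{eq:atzero}, $M(T^n)$ is the supremum over rational $t$ of $t^{-1}(\norm{\Lop^n\one_{(0,t)}}_v-S_{0,n})$.
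\end{remark}

\subsection{The coupling step}

A \emph{cut point} of $T\in\Tcl$ is a point of $(0,1]$ that lies in no branch domain. Let $d(T)$ be the largest length of a branch domain.

\begin{lemma}\label{lem:couple}
Let $T\in\Tcl$ have transfer operator $L$.
\begin{enumerate}
\item[(i)] For every $b\in(0,1)$ there is a cut point $r$ with $b\le r\le\lambda(T)^{-1}+(1+M(T))b$.
\item[(ii)] If $r$ is a cut point and $\psi\in BV_0$, then $\norm{L\psi}_w\le(1-r)\norm\psi_w+2r^2\norm\psi_v$.
\item[(iii)] If $\psi\in BV$, then $\norm{L\psi}_w\le\norm\psi_1+d(T)\norm\psi_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $b$ is a cut point, take $r=b$. Otherwise $b\in I_i$ for some $i$, and we take $r=r_i$. By \eqref{eq:convex}, $r\le b+1/T'(l_i+)$. The last term equals $\lambda(T)^{-1}$ if $i=1$, and is at most $M(T)b$ if $i\ge2$.

For the other two parts, let $\psi=f-g$ be the canonical decomposition. Let $\kappa$ be a function that is constant on each branch domain and satisfies $0\le\kappa\le\min\{f,g\}$. By Lemma~\ref{lem:height}, both $L(f-\kappa)$ and $L(g-\kappa)$ lie in $\Ccone$. Their difference is $L\psi$, so
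\begin{equation}\label{eq:remove}
\norm{L\psi}_w\le\int(f+g-2\kappa)\,dm .
\end{equation}

(ii) Here $\int f\,dm=\int g\,dm=\frac12\norm\psi_w$. For $x<r$, monotonicity gives $\int f\,dm\le rf(0+)+f(x)$, and likewise for $g$. We may therefore take
\[
\kappa=\max\bigl\{0,\tfrac12\norm\psi_w-r\norm\psi_v\bigr\}\one_{(0,r)},
\]
which is constant on branch domains because $r$ is a cut point. Then \eqref{eq:remove} gives the claim.

(iii) Let $u=\min\{f,g\}\in\Ccone$, and let $\kappa=\inf_{I_i}u$ on $I_i$. Then $f+g-2\kappa=|\psi|+2(u-\kappa)$. The oscillations of $u$ on the intervals $I_i$ add up to at most $u(0+)\le\frac12\norm\psi_v$. Hence $2\int(u-\kappa)\,dm\le d(T)\norm\psi_v$.
\end{proof}

\subsection{Block contraction in a time-dependent norm}

Define
\[
|\psi|_n=\max\{\norm\psi_w,\ H_n^{-1}\norm\psi_v\}.
\]
Then $|\psi|_0=\norm\psi_v$. By \eqref{eq:H} and \eqref{eq:LY},
\begin{equation}\label{eq:nonexp}
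|L_n\psi|_n\le|\psi|_{n-1},\qquad n\ge1 .
\end{equation}

\begin{lemma}\label{lem:block}
Let $A\ge1$ and $0\le k<n$. Suppose that $H_k\le A$, $H_n\le A$ and $S_{k,n}\le1/(8A)$. Then
\[
|\Lop_{k,n}\psi|_n\le\Bigl(1-\frac1{16A^2}\Bigr)|\psi|_k,\qquad \psi\in BV_0 .
\]
\end{lemma}

\begin{proof}
We may assume $|\psi|_k=1$, so that $\norm\psi_w\le1$ and $\norm\psi_v\le A$. Iterating \eqref{eq:H} gives
\[
2R_{k,n}+1\le H_n\le A .
\]
Apply Lemma~\ref{lem:couple}(i) to $T_{k,n}$ with $b=1/(8A^2)$. By Lemma~\ref{lem:comp}, we get a cut point $r$ with $1/(8A^2)\le r\le1/(4A)$. Lemma~\ref{lem:couple}(ii) then yields
\[
\norm{\Lop_{k,n}\psi}_w\le1-r+2r^2A\le1-\frac r2\le1-\frac1{16A^2}.
\]
For the other norm, $\norm{\Lop_{k,n}\psi}_v\le S_{k,n}A+R_{k,n}\le\frac18+R_{k,n}\le\frac12H_n$.
\end{proof}

The condition on $S_{k,n}$ turns out to follow from repeated visits of $H_j$ to $[1,A]$.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
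Put $Y_j=e^{W_j}H_j$. By \eqref{eq:H},
\begin{equation}\label{eq:Y}
Y_j-Y_{j-1}=e^{W_j}(2M_j+1)\ge Y_j/H_j .
\end{equation}
Thus $Y_{j-1}\le e^{-1/H_j}Y_j$. Since $H_k\ge1$, for $k<k'$ we obtain
\begin{equation}\label{eq:visits}
S_{k,k'}=\frac{Y_k}{Y_{k'}}\,\frac{H_{k'}}{H_k}\le H_{k'}\exp\Bigl(-\sum_{j=k+1}^{k'}\frac1{H_j}\Bigr).
\end{equation}

Fix $A\ge1$ and set $q=\lceil A\log(8A^2)\rceil$. Let $0=t_0<\cdots<t_{N-1}$ be the times $k<n$ at which $H_k\le A$, where $N=N(A)$. By \eqref{eq:visits}, each pair $(t_{iq},t_{(i+1)q})$ satisfies the hypotheses of Lemma~\ref{lem:block}. There are $\lfloor(N-1)/q\rfloor\ge N/q-1$ such pairs. Using \eqref{eq:nonexp} for the remaining steps, we find
\begin{equation}\label{eq:levelA}
|\Lop^n\psi|_n\le2e^{-c_AN(A)}\norm\psi_v,\qquad c_A=\frac1{16A^2q},\qquad\psi\in BV_0 .
\end{equation}
Sorting the times $k<n$ according to the dyadic interval that contains $H_k$ gives
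\[
\Gamma_n\le\sum_{j\ge1}2^{-4(j-1)}N(2^j)\le\frac1{c_0}\sup_{j\ge1}c_{2^j}N(2^j),
\qquad \frac1{c_0}:=\sum_{j\ge1}\frac{2^{-4(j-1)}}{c_{2^j}} .
\]
The last series converges because $1/c_{2^j}=O(j2^{3j})$. Optimizing \eqref{eq:levelA} over $A=2^j$ gives $|\Lop^n\psi|_n\le2e^{-c_0\Gamma_n}\norm\psi_v$. This contains the bounds for both $\delta_n$ and $\Delta_n$.

For the last assertion, \eqref{eq:Y} shows that $Y_j$ increases and that $Y_j/Y_{j-1}=1+\lambda_j(2M_j+1)/H_{j-1}$. Also $Y_0=1$ and $Y_j\ge e^{W_j}$. By H\"older's inequality,
\[
W_n^*\le\log Y_n\le K\sum_{k=0}^{n-1}H_k^{-1}\le Kn^{3/4}\Gamma_n^{1/4}.\qedhere
\]
\end{proof}

\section{Criteria for exponential memory loss}\label{sec:exp}

We now prove Theorems~\ref{thm:quenched} and~\ref{thm:annealed}. The upper bounds follow from Theorem~\ref{thm:path}. The lower bounds come from the fact that no cancellation can occur within a single branch.

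\subsection{Lower bounds}

For an interval $J$, let $\psi_J\in BV_0$ equal $1$ on the left half of $J$, $-1$ on the right half, and $0$ elsewhere. Then $\norm{\psi_J}_v\le4$. Since branches are injective,
\begin{equation}\label{eq:test}
\norm{\Lop^n\psi_J}_1=m(J)\qquad\text{if $J$ lies in a branch domain of $T^n$.}
\end{equation}
If $J$ is the first branch domain, we also have $(\Lop^n\psi_J)(0+)=S_{0,n}$. Therefore
\begin{equation}\label{eq:lower}
4\delta_n\ge d(T^n)\ge a(T^n),\qquad 4\Delta_n\ge S_{0,n}.
\end{equation}
Given $B>1$ and $b\in(0,1)$, put $\varepsilon_B=\min\{1,(B-1)/2\}$ and
\[
f_b=1-\varepsilon_Bb+2\varepsilon_B\one_{(0,b/2)},\qquad
g_b=1-\varepsilon_Bb+\varepsilon_B\one_{(0,b)} .
\]
These functions belong to $\Dcone_B$, and $f_b-g_b=\varepsilon_B\psi_{(0,b)}$. By \eqref{eq:test},
\begin{equation}\label{eq:pair}
\E\norm{\Lop^n(f_b-g_b)}_1\ge\varepsilon_B\,b\,\Pp\bigl(a(T^n)\ge b\bigr).
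\end{equation}

\begin{lemma}\label{lem:first}
Under \emph{(H1)}, almost surely $\liminf_nn^{-1}\log a(T^n)\ge-\max\{\chi,0\}$. If $\chi<0$, then almost surely $\inf_na(T^n)>0$.
\end{lemma}

\begin{proof}
For $b\in(0,1)$ let $\lambda_j^{(b)}$ be the supremum of $T_j(x)/x$ over $0<x<\min\{a_j,b\}$. By \eqref{eq:convex} and monotone convergence, $\chi_b=\E\log\lambda_1^{(b)}$ decreases to $\chi$ as $b\downarrow0$. We have
\[
a(T^n)\ge\min_{1\le j\le n}z_j,\qquad z_j=\min\{a_j,b\}\prod_{i=1}^{j-1}\bigl(\lambda_i^{(b)}\bigr)^{-1}.
\]
Indeed, if $x>0$ is smaller than this minimum, induction gives $T^{j-1}(x)\le x\prod_{i=1}^{j-1}\lambda_i^{(b)}<\min\{a_j,b\}$ for $1\le j\le n$. By (H1) and Birkhoff's theorem, $j^{-1}\log z_j\to-\chi_b$ almost surely. Letting $b\downarrow0$ along a sequence proves the first claim. If $\chi<0$, choose $b$ with $\chi_b<0$. Then $z_j\to\infty$, which proves the second.
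\end{proof}

\subsection{The quenched criterion}

Put $\vartheta_{k,n}=\sup1/T_{k,n}'$, the supremum being taken over the branch domains. This quantity is submultiplicative, and its growth rate plays the role of the essential spectral radius, as in \cite{FLQ10}. We need it only to identify the exponent of $\delta_n$. Let $d_n=d(T^n)$, and let $w_n$ be the supremum of $\norm{\Lop^n\psi}_w$ over the unit ball of $(BV_0,\norm\cdot_v)$. Both $d_n$ and $w_n$ are non-increasing. Moreover $w_n\le\Delta_n$, and $d(T_{k,n})\le\vartheta_{k,n}$ by \eqref{eq:convex}.

\begin{lemma}\label{lem:three}
For every sequence in $\Tcl$ and $0\le k<n$,
\begin{equation}\label{eq:renewal}
\Delta_n\le S_{0,n}+\sum_{j=1}^nS_{j,n}M_jw_{j-1},\qquad
\vartheta_{0,n}\le S_{0,n}+\sum_{j=1}^nS_{j,n}M_jd_{j-1},
\end{equation}
\begin{equation}\label{eq:wdelta}
w_n\le\delta_k+\vartheta_{k,n}\Delta_k .
\end{equation}
\end{lemma}

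\begin{proof}
The bound for $\Delta_n$ follows by iterating \eqref{eq:LY}. Inequality \eqref{eq:wdelta} is Lemma~\ref{lem:couple}(iii) for the map $T_{k,n}$ and the function $\Lop^k\psi$.

To bound $\vartheta_{0,n}$, let $x$ lie in a branch domain of $T^n$, and put $x_j=T^j(x)$. If $x_{j-1}<a_j$ for all $j\le n$, then $1/(T^n)'(x)\le S_{0,n}$. Otherwise, let $j\le n$ be the last index with $x_{j-1}>a_j$. Taking $t=x_{j-1}$ in the definition of $M_j$ gives $1/T_j'(x_{j-1})\le M_jx_{j-1}$. The branch of $T^{j-1}$ containing $x$ is convex and starts from $0$, so $x_{j-1}\le d_{j-1}(T^{j-1})'(x)$. Hence $1/(T^j)'(x)\le M_jd_{j-1}$. The later steps use first branches and contribute a factor of at most $S_{j,n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
Parts (ii) and (iii) follow from \eqref{eq:lower} and Lemma~\ref{lem:first}. Assume $\chi>0$. By (H1) and Birkhoff's theorem, almost surely $W_n=\chi n+o(n)$ and $\log(1+M_n)=o(n)$. Consequently
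\begin{equation}\label{eq:uniform}
S_{j,n}(1+M_j)\le e^{-\chi(n-j)+o(n)}\qquad\text{uniformly in }0\le j\le n .
\end{equation}

\emph{Step 1: decay in bounded variation.} Consider the stationary solution of the recursion \eqref{eq:H}, as in \cite{Br86}:
\begin{equation}\label{eq:Hbar}
\bar H=\sum_{j\le0}S_{j,0}(2M_j+1).
\end{equation}
It is almost surely finite, by Birkhoff's theorem for $\sigma^{-1}$. Since $\bar H\ge1$ and $\bar H\circ\sigma^n$ obeys the same recursion as $H_n$, we have $H_n\le\bar H\circ\sigma^n$. Hence $\liminf\Gamma_n/n\ge\E\bar H^{-4}>0$. Also $H_n=e^{o(n)}$ by \eqref{eq:uniform}.

Since $\Delta_1\le\lambda^{-1}+M$, Kingman's theorem shows that $n^{-1}\log\Delta_n$ converges almost surely to a constant $-\gamma$. Theorem~\ref{thm:path} gives $\gamma\ge c_0\E\bar H^{-4}>0$. By \eqref{eq:lower} and Lemma~\ref{lem:first},
\[
e^{-\chi n+o(n)}\le\delta_n\le\Delta_n=e^{-\gamma n+o(n)} .
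\]
So $\gamma\le\chi$, and the proof is complete if $\gamma=\chi$. From now on let $\gamma<\chi$. We must show that $\delta_n\ge e^{-\gamma n+o(n)}$.

\emph{Step 2: a comparison of exponents.} Suppose that $0\le x_n\le y_n$, that $x_n$ is non-increasing, and that
\[
y_n\le S_{0,n}+\sum_{j=1}^nS_{j,n}M_jx_{j-1},\qquad y_n=e^{-\beta n+o(n)},\qquad\beta<\chi .
\]
We claim that $x_n=e^{-\beta n+o(n)}$. Fix $\varepsilon>0$ and let $n=\lceil(1+\varepsilon)k\rceil$. By \eqref{eq:uniform}, the term $S_{0,n}$ and the terms with $j\le k$ add up to at most $e^{-\beta n-(\chi-\beta)\varepsilon k+o(k)}=o(y_n)$. The other terms add up to at most $e^{o(k)}x_k$. Thus $x_k\ge e^{-\beta(1+\varepsilon)k+o(k)}$, and the claim follows on letting $\varepsilon\downarrow0$. By \eqref{eq:renewal}, we obtain in particular
\begin{equation}\label{eq:wrate}
w_n=e^{-\gamma n+o(n)} .
\end{equation}

\emph{Step 3: the exponent in $L^1$.} We have $\vartheta_{0,1}\le\lambda^{-1}+M$ and $\vartheta_{0,n}\ge S_{0,n}$. By Kingman's theorem, $n^{-1}\log\vartheta_{0,n}$ converges, almost surely and in mean, to a finite constant $-\beta$.

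If $\beta\le\gamma$, then Step~2 and \eqref{eq:renewal} give $d_n=e^{-\beta n+o(n)}$, and \eqref{eq:lower} finishes the proof.

Suppose $\beta>\gamma$, and fix $\ell$ with $\beta_\ell:=-\ell^{-1}\E\log\vartheta_{0,\ell}>\gamma$. Again let $n=\lceil(1+\varepsilon)k\rceil$. Split $[k,n]$ into blocks of length $\ell$ starting in a given residue class modulo $\ell$, together with at most $2\ell$ single steps. Averaging over the residue classes gives
\[
\log\vartheta_{k,n}\le\frac1\ell\sum_{i=k}^{n-\ell}\log\vartheta_{i,i+\ell}
+2\ell\max_{1\le j\le n}\log^+\vartheta_{j-1,j}=-\beta_\ell(n-k)+o(k),
\]
by Birkhoff's theorem. With \eqref{eq:wrate}, this shows that $\vartheta_{k,n}\Delta_k=o(w_n)$. By \eqref{eq:wdelta}, $\delta_k\ge w_n/2=e^{-\gamma(1+\varepsilon)k+o(k)}$ for large $k$. Let $\varepsilon\downarrow0$.
\end{proof}

\subsection{The annealed criterion}

In an i.i.d.\ environment, let $\mathcal F_n$ be generated by the coordinates that determine $T_1,\ldots,T_n$.

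\begin{proposition}\label{prop:drift}
Let the environment be i.i.d., and let $s>0$ satisfy $\E\lambda^{-s}<1$ and $\E M^s<\infty$. For every $t>0$ there are $C<\infty$ and $\rho\in(0,1)$ such that
\[
\E\bigl[H_n^se^{-t\Gamma_n}\bigr]\le C\rho^n,\qquad n\ge0 .
\]
They depend only on $s$, $t$ and upper bounds for the two moments.
\end{proposition}

\begin{proof}
Using $(x+y)^s\le(1+\varepsilon)x^s+C_{s,\varepsilon}y^s$ with small $\varepsilon$, we find $\theta<1$ and $D<\infty$ such that
\[
\E(H_n^s\mid\mathcal F_{n-1})\le\theta H_{n-1}^s+D .
\]
In particular $\E H_n^s\le C:=1+D/(1-\theta)$. Put $\theta_1=(1+\theta)/2$. Since $\theta+Dh^{-s}\le\theta_1$ for large $h$, we can choose $K>t$ with
\[
\theta+Dh^{-s}\le\theta_1\exp(Kh^{-4})\qquad\text{for all }h\ge1 .
\]
Let $V_n=H_n^se^{-K\Gamma_n}$. The variable $\Gamma_n=\Gamma_{n-1}+H_{n-1}^{-4}$ is $\mathcal F_{n-1}$-measurable, so $\E(V_n\mid\mathcal F_{n-1})\le\theta_1V_{n-1}$. Hence $\E V_n\le\theta_1^n$. By H\"older's inequality,
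\[
\E\bigl[H_n^se^{-t\Gamma_n}\bigr]\le(\E V_n)^{t/K}(\E H_n^s)^{1-t/K}\le C\theta_1^{nt/K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:annealed}]
Let $\E M^s<\infty$. If $\E\lambda^{-s}<1$, then Theorem~\ref{thm:path} and Proposition~\ref{prop:drift}, with $t=c_0$ and $t=sc_0$, show that $\E\delta_n$ and $\E\Delta_n^s$ decay exponentially. Conversely, \eqref{eq:lower} gives $\E\Delta_n^s\ge4^{-s}(\E\lambda^{-s})^n$. This proves the final assertions. It also proves that (a) implies (b), since by Jensen's inequality we may decrease $s$ in (a) until $s\le s_0$.

Assume (b), and put $Z=\sup_ne^{cn}\delta_n$. Since $\delta_n\le1$, we have $\E Z^p\le C\sum_ne^{pcn}\rho^n$, which is finite for small $c>0$. This gives (c). Clearly (c) implies (d).

Assume (d). By \eqref{eq:pair}, there is $C'<\infty$ such that
\begin{equation}\label{eq:smallfirst}
b\,\Pp\bigl(a(T^n)\ge b\bigr)\le C'\rho^n,\qquad n\ge1,\quad b\in(0,1).
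\end{equation}
Write $\rho=e^{-2c}$. Fix $\ell\ge1$, put $u=e^{c\ell}$, and consider the event
\[
\mathcal E_b=\{a(T^\ell)>b,\ T^\ell(b)\le ub\}.
\]
On $\mathcal E_b$, convexity gives $T^\ell(x)\le ux$ for $0<x\le b$. So if $\sigma^{i\ell}\omega\in\mathcal E_b$ for $0\le i<k$, then $a(T^{k\ell})\ge bu^{-k}$. By independence and \eqref{eq:smallfirst},
\[
bu^{-k}\,\Pp(\mathcal E_b)^k\le C'\rho^{k\ell}.
\]
Taking $k$th roots and letting $k\to\infty$ gives $\Pp(\mathcal E_b)\le e^{-c\ell}$. Since $T^\ell(b)/b\to e^{W_\ell}$ as $b\downarrow0$, every $\omega$ with $W_\ell<c\ell$ lies in $\mathcal E_b$ for all small $b$. By Fatou's lemma,
\begin{equation}\label{eq:LD}
\Pp(W_\ell<c\ell)\le e^{-c\ell},\qquad\ell\ge1 .
\end{equation}

Let $X=\log\lambda$, and choose $K>0$ with $\Pp(X\le K)\ge e^{-c/2}$. Independence and \eqref{eq:LD} give
\[
\Pp(X<-K\ell)\,e^{-c\ell/2}\le\Pp(W_{\ell+1}<0)\le e^{-c\ell}.
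\]
Hence $\E e^{-sX}<\infty$ for small $s>0$. In particular $\E X$ exists in $(-\infty,\infty]$, and \eqref{eq:LD} with the law of large numbers forces $\E X\ge c$. As $s\downarrow0$, the quotient $(e^{-sX}-1)/s$ decreases to $-X$. By monotone convergence its expectation is negative for small $s$, which is (a).
\end{proof}

\begin{remark}
The conditions on $M$ cannot be dropped. Take $T_j(x)=2x$ on $(0,\frac12)$ and $T_j(x)=(2x-1)/M_j$ on $(\frac12,1)$, with i.i.d.\ $M_j\ge1$, so that $\lambda\equiv2$. If $M_k\ge2^j$, then $(2^{-k},2^{-k+1})$ is a branch domain of $T^{k+j}$, and $\delta_{k+j}\ge2^{-k-2}$ by \eqref{eq:lower}. The case $k=1$ shows that exponential decay of $\E\delta_n$ forces some positive moment of $M$ to be finite. If $\E\log M=\infty$, then $\limsup k^{-1}\log M_k=\infty$ almost surely, and so $\limsup n^{-1}\log\delta_n=0$.
\end{remark}

\section{Memory loss at the threshold}\label{sec:critical}

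Throughout this section we work under the hypotheses of Theorem~\ref{thm:critical}(i). Although $W_n$ has no drift, the composition of the maps between two of its records expands at the origin. These compositions need not obey any uniform bounds, but the results of Section~\ref{sec:exp} apply to them.

\subsection{Inducing on ladder times}

Let $\tau_0=0$, $\tau_k=\min\{n>\tau_{k-1}:W_n>W_{\tau_{k-1}}\}$, and $\tau=\tau_1$. We use two classical facts about a centered random walk with finite positive variance. First, by \cite[Sections~XII.7 and XVIII.5]{F71},
\begin{equation}\label{eq:tail}
\sqrt n\,\Pp(\tau>n)\ \text{converges to a limit in }(0,\infty).
\end{equation}
Second, let $\tau^-=\min\{n\ge1:W_n\le0\}$. Reversing the first $j$ increments turns $\{\tau>j\}$ into the event that $j$ is a weak descending ladder time \cite[Section~XII.2]{F71}. Therefore, for every $s>0$,
\begin{equation}\label{eq:green}
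G(s):=\sum_{j\ge0}\E\bigl[e^{sW_j};\tau>j\bigr]=\sum_{i\ge0}\bigl(\E e^{sW_{\tau^-}}\bigr)^i<\infty .
\end{equation}

The finite words of coordinates between successive ladder times are i.i.d. By Lemma~\ref{lem:comp}, the maps $\widehat T_k=T_{\tau_{k-1},\tau_k}$ thus form an i.i.d.\ sequence in $\Tcl$. Its $L^1$ memory after $k$ steps is $\delta_{\tau_k}$. Denote the constants of $\widehat T_1$ by $\hat a,\hat\lambda,\widehat M$.

\begin{lemma}\label{lem:induced}
The sequence $(\widehat T_k)$ satisfies \emph{(H2)} and condition \emph{(a)} of Theorem~\ref{thm:annealed}. Moreover $\hat\chi:=\E\log\hat\lambda=\E W_\tau\in(0,\infty)$.
\end{lemma}

\begin{proof}
We have $\hat\lambda=e^{W_\tau}>1$, which gives (a) and $\hat\chi>0$. By Lemma~\ref{lem:comp}, $\widehat M\le\sum_{j=1}^\tau e^{W_j-W_\tau}M_j$. Hence
\[
\hat\lambda+\widehat M\le\sum_{j\ge1}\one_{\{\tau>j-1\}}e^{W_{j-1}}\lambda_j(1+M_j).
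\]
Let $s=\min\{1,s_0/2\}$. Subadditivity of $x^s$, independence and the Cauchy--Schwarz inequality give
\[
\E(\hat\lambda+\widehat M)^s\le G(s)\,\E\bigl[\lambda^s(1+M)^s\bigr]<\infty .
\]
This proves (H2) and $\hat\chi<\infty$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $(\zeta_n)_{n\ge0}$ be non-negative, non-increasing and adapted to $(\mathcal F_n)$. If $\E\zeta_{\tau_k}\le C\rho^k$ for all $k\ge0$, where $\rho<1$, then $\E\zeta_n=O((n+1)^{-1/2})$.
\end{lemma}

\begin{proof}
Let $n\ge1$. There is a first $k\ge1$ with $\tau_k-\tau_{k-1}>n/(2k^2)$. For this $k$ we have $\tau_{k-1}\le\sum_in/(2i^2)\le n$. Therefore
\[
\zeta_n\le\sum_{k\ge1}\zeta_{\tau_{k-1}}\one_{\{\tau_k-\tau_{k-1}>n/(2k^2)\}} .
\]
The two factors in each term are independent. By \eqref{eq:tail}, $\Pp(\tau>x)\le C_1x^{-1/2}$ for all $x>0$. Hence $\E\zeta_n\le\sqrt2\,CC_1n^{-1/2}\sum_kk\rho^{k-1}$.
\end{proof}

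\begin{proof}[Proof of Theorem~\ref{thm:critical}(i)]
By Lemma~\ref{lem:induced} and Theorem~\ref{thm:annealed}, $\E\delta_{\tau_k}$ decays exponentially, and almost surely $\delta_{\tau_k}=O(e^{-c_1k})$ for a constant $c_1>0$. Lemma~\ref{lem:transfer} gives the annealed bound. For $\tau_k\le n<\tau_{k+1}$, monotonicity and the law of large numbers give
\begin{equation}\label{eq:sandwich}
\delta_{\tau_{k+1}}\le\delta_n\le\delta_{\tau_k},\qquad W_n^*=W_{\tau_k}=\hat\chi k+o(k).
\end{equation}
The quenched bound follows for any $c\in(0,c_1/\hat\chi)$.
\end{proof}

\subsection{Sharpness of the rates}

\begin{lemma}\label{lem:holder}
Assume \emph{(H3)}. Put $U_n=\sum_{j=0}^{n-1}e^{\alpha W_j}$ and $c_*=e^{-1}\min\{a_*,K_*^{-1/\alpha}\}$. Then almost surely $a(T^n)\ge c_*U_n^{-1/\alpha}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $0<x<c_*U_n^{-1/\alpha}$ and $x_j=T^j(x)$. We show by induction that $0<x_j\le e^{1+W_j}x$ for $0\le j<n$. This implies $x_j<ec_*\le a_*$, and hence the lemma. If the bound holds for all $i<j$, then (H3) gives
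\[
0<x_j\le e^{W_j}x\exp\Bigl(K_*\sum_{i<j}x_i^\alpha\Bigr)
\le e^{W_j}x\exp\bigl(K_*(ex)^\alpha U_n\bigr)\le e^{1+W_j}x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(ii)]
\emph{The annealed rate.} Lemma~\ref{lem:transfer} applies to $\zeta_n=e^{-\alpha W_n^*/2}$, since $\E\zeta_{\tau_k}=(\E e^{-\alpha W_\tau/2})^k$. By Markov's inequality,
\[
\Pp(W_n^*\le x)\le Ce^{\alpha x/2}(n+1)^{-1/2},\qquad x\ge0 .
\]
For $j<n$, condition on $\mathcal F_j$ and use this bound with $x=-W_j$:
\[
\E\bigl[e^{\alpha W_j};\tau>n\bigr]\le C(n-j+1)^{-1/2}\,\E\bigl[e^{\alpha W_j/2};\tau>j\bigr].
\]
Summing over $j<n$ and over $N\le n\le2N$, and using \eqref{eq:green}, we get
\[
\sum_{n=N}^{2N}\E[U_n;\tau>n]\le C_2\sqrt N,\qquad N\ge1 .
\]
So some $n\in[N,2N]$ satisfies $\E[U_n;\tau>n]\le C_2N^{-1/2}$. By \eqref{eq:tail}, $\Pp(\tau>n)\ge c_2N^{-1/2}$ with $c_2>0$ independent of $N$. Put $Q=1+2C_2/c_2$. Since $U_N\le U_n$,
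\[
\Pp(U_N\le Q)\ge\Pp(\tau>n)-Q^{-1}\E[U_n;\tau>n]\ge\tfrac12c_2N^{-1/2}.
\]
Lemma~\ref{lem:holder} and \eqref{eq:pair}, with $b=c_*Q^{-1/\alpha}$, give the lower bound for the pair $f_b,g_b$.

\emph{The quenched rate.} We have $\E U_\tau=G(\alpha)<\infty$, so $\E\log(1/\hat a)<\infty$ by Lemma~\ref{lem:holder}. Together with Lemma~\ref{lem:induced}, this shows that $(\widehat T_k)$ satisfies (H1). By Theorem~\ref{thm:quenched}(i), $k^{-1}\log\delta_{\tau_k}\to-\hat\gamma$ almost surely, with $0<\hat\gamma\le\hat\chi$. Now \eqref{eq:sandwich} gives $-\log\delta_n/W_n^*\to\gamma_*:=\hat\gamma/\hat\chi$. The last statement follows from the theorem of Erd\H os and Kac \cite{EK46} that $n^{-1/2}W_n^*$ converges in law to $\varsigma|\mathcal N|$.
\end{proof}

\section{Applications to sample measures and limit theorems}\label{sec:limit}

This section follows the scheme of \cite[Section~6]{CL26}, with our estimates as input. The variable $\bar H$ of \eqref{eq:Hbar} is almost surely finite under the hypotheses of Theorem~\ref{thm:quenched}(i). The same is true under (H2) and condition (a), because then, for small $s\in(0,1]$,
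\begin{equation}\label{eq:Hmoment}
\E\bar H^s\le\frac{\E(2M+1)^s}{1-\E\lambda^{-s}}<\infty .
\end{equation}

\begin{lemma}\label{lem:sample}
Suppose that $\bar H<\infty$ almost surely. Then $h_\omega=\lim_n\Lop_{-n,0}\one$ exists in $L^1(m)$ almost surely. It is a probability density in $\Ccone$, with $h_\omega(0+)\le\bar H(\omega)$ and $L_1h_\omega=h_{\sigma\omega}$.
\end{lemma}

\begin{proof}
By \eqref{eq:LY}, for $n'>n\ge0$ the density $\Lop_{-n',-n}\one$ lies in $\Ccone$ and is bounded by $\bar H(\sigma^{-n}\omega)$. Apply Theorem~\ref{thm:path} to the sequence $T_{-n+1},T_{-n+2},\ldots$, whose recursion \eqref{eq:H} is dominated by the stationary one. This gives
\[
\sup_{n'>n}\norm{\Lop_{-n',0}\one-\Lop_{-n,0}\one}_1
\le4\bar H(\sigma^{-n}\omega)\exp\Bigl(-c_0\sum_{k=1}^n\bar H(\sigma^{-k}\omega)^{-4}\Bigr).
\]
By recurrence, $\bar H(\sigma^{-n}\omega)$ is almost surely bounded along a subsequence, and the right side tends to zero along it. So the sequence $\Lop_{-n,0}\one$ is Cauchy. The stated properties pass to the limit.
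\end{proof}

Write $h_i=h_{\sigma^i\omega}$ and $d\mu_i=h_i\,dm$. Let $P_{i,j}u=\Lop_{i,j}(uh_i)/h_j$, which is defined $\mu_j$-almost everywhere.

\begin{theorem}
Assume \emph{(H2)} and $\E\lambda^{-s}<1$ for some $s>0$. For a Lipschitz function $\varphi$, put
\[
\Phi_n=\sum_{j=0}^{n-1}\bigl(\varphi-\mu_j(\varphi)\bigr)\circ T^j,\qquad v_n=\int\Phi_n^2\,d\mu_0 .
\]
Then $v_n/n$ converges almost surely to a constant $\Sigma^2\ge0$. Suppose that $\Sigma^2>0$. Then for almost every $\omega$ there is a standard Brownian motion $(B_t)$, on an extension of $([0,1],\mu_0)$, such that almost surely $\Phi_n=B_{v_n}+O(n^{1/2-\varepsilon})$ for some $\varepsilon>0$.
\end{theorem}

\begin{proof}
We use \cite[Theorem~9]{DHL26}, with the parameters $p=12$, $r=\infty$, $\tilde s=3/2$ and $b=2$ in the notation of that paper. It gives the conclusion provided that there are $c>0$ and $K\in L^{12}(\Pp)$ with the following property. Almost surely, for all $k\le i\le j$ and all Lipschitz $u_1,u_2$, the function $F=u_2P_{k,i}u_1$ satisfies
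\begin{equation}\label{eq:DHL}
\norm{P_{i,j}(F-\mu_i(F))}_{L^3(\mu_j)}\le K(\sigma^i\omega)e^{-c(j-i)}
(1+\norm{u_1}_{\mathrm{Lip}})(1+\norm{u_2}_{\mathrm{Lip}}).
\end{equation}
Here $\norm u_{\mathrm{Lip}}=\norm u_\infty+\operatorname{Lip}(u)\ge\norm u_v$.

Put $N=\norm{u_1}_v\norm{u_2}_v$. If $u_1,u_2\in\Ccone$, then $Fh_i=u_2\Lop_{k,i}(u_1h_k)$ lies in $\Ccone$ and is at most $Nh_i$. By bilinearity and \eqref{eq:canonical}, in general $|F|\le N$ and $\norm{Fh_i}_v\le N\bar H(\sigma^i\omega)$. So $(F-\mu_i(F))h_i$ belongs to $BV_0$ and has norm at most $2N\bar H(\sigma^i\omega)$.

It follows that $P_{i,j}(F-\mu_i(F))$ is bounded by $2N$, and that its $L^1(\mu_j)$ norm is at most $2ND_{j-i}(\sigma^i\omega)$, where $D_n=\min\{1,\bar H\delta_n\}$. Its $L^3(\mu_j)$ norm is therefore at most $2ND_{j-i}(\sigma^i\omega)^{1/3}$.

The variables $\bar H$ and $\delta_n$ are independent. For $s$ as in \eqref{eq:Hmoment}, we get
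\[
\E D_n\le\E\bar H^s\,(\E\delta_n)^s,
\]
which decays exponentially by Theorem~\ref{thm:annealed}. Put $K=2\sup_ne^{cn}D_n^{1/3}$. Since $D_n\le1$, we have $\E K^{12}\le2^{12}\sum_ne^{12cn}\E D_n$, which is finite for small $c$. This proves \eqref{eq:DHL}.
\end{proof}

\end{document}
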